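\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\T}{\mathcal T}
\newcommand{\SL}{\operatorname{SL}}

\title{\Large Complete Graphs Are Not Extremal for Defective Coloring of Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cowen, Goddard and Jesurum [J. Graph Theory 24 (1997)] conjectured that the defect needed to $3$-color the graphs on a surface is the defect needed by the largest complete graph on that surface. This would be about one third of the Heawood number. We disprove the conjecture, even asymptotically. Let $d_k(\gamma)$ be the least $d$ such that all graphs of Euler genus at most $\gamma$ are $k$-colorable with defect $d$. We prove that
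\[
 \Bigl(\frac{11}{27}-o(1)\Bigr)\sqrt{6\gamma}\le d_3(\gamma)\le\frac12\sqrt{6\gamma}+12 .
\]
The upper bound improves Woodall's bound $2\sqrt\gamma+O(1)$. The lower bound comes from an embedding of a complete graph whose faces are defined in the group $\SL_2(p)$. For every fixed $k\ge4$ we also show that
\[
 (1-o(1))\sqrt{\frac{6\gamma}{k^2-1}}\le d_k(\gamma)\le\sqrt{\frac{6\gamma}{k^2-k}}+12 .
\]
Thus complete graphs fail to be extremal for every $k\ge3$.
\end{abstract}

\section{Introduction}

Graphs are finite and simple unless they are called multigraphs. We write $N(v)$ for the neighborhood of a vertex $v$, $\deg v$ for its degree, and $G[S]$ for the subgraph of $G$ induced by $S$. A sphere with $t$ handles has Euler genus $2t$, and a sphere with $t$ crosscaps has Euler genus $t$. A graph has \emph{Euler genus at most $\gamma$} if it embeds in a surface of Euler genus at most $\gamma$. We refer to Mohar and Thomassen~\cite{MT} for standard facts about embeddings.

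In a vertex coloring, the \emph{defect} of a vertex is the number of its neighbors that share its color. A \emph{$(k,d)$-coloring} uses at most $k$ colors and gives every vertex defect at most $d$. Let $d_k(\gamma)$ be the least integer $d\ge0$ for which every graph of Euler genus at most $\gamma$ has a $(k,d)$-coloring.

Cowen, Cowen and Woodall~\cite{CCW} showed that planar graphs are $(3,2)$-colorable and that no bounded defect suffices with two colors. So $d_k(\gamma)$ can exist only for $k\ge3$. Archdeacon~\cite{Archdeacon} proved that $d_3(\gamma)$ exists and grows at most linearly. Cowen, Goddard and Jesurum~\cite{CGJ} found the correct order of growth by proving $d_3(\gamma)\le\sqrt{6\gamma}+O(1)$. Woodall~\cite{Woodall} lowered the leading constant, obtaining
\begin{equation}\label{eq:woodall}
 d_3(\gamma)\le\ceil{\max\bigl\{9,\,2+\sqrt{4\gamma+6}\bigr\}} ,
\end{equation}
and also treated larger $k$. Choi and Esperet~\cite{ChoiEsperet} studied colorings in which different color classes have different defects. Further results are collected in Wood's survey~\cite{Wood}.

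The natural lower bound comes from complete graphs. Let
\[
 H(\gamma)=\floor{\frac{7+\sqrt{24\gamma+1}}2}=\sqrt{6\gamma}+O(1)
\]
be the Heawood number. By the Map Color Theorem~\cite{Ringel}, $K_{H(\gamma)}$ is the largest complete graph of Euler genus at most $\gamma$. Hence
\begin{equation}\label{eq:clique}
 d_k(\gamma)\ge\ceil{\frac{H(\gamma)}k}-1=\frac1k\sqrt{6\gamma}+O(1).
\end{equation}

\begin{conjecture}[Cowen--Goddard--Jesurum~\cite{CGJ}]\label{conj}
The defect needed to $3$-color all graphs on a surface equals the defect needed to $3$-color the largest complete graph on that surface.
\end{conjecture}

Our main result improves the leading constant in both \eqref{eq:woodall} and \eqref{eq:clique}.

\begin{theorem}\label{thm:three}
We have
\[
 \Bigl(\frac{11}{27}-o(1)\Bigr)\sqrt{6\gamma}\le d_3(\gamma)\le\frac12\sqrt{6\gamma}+12 .
\]
The upper bound holds for every $\gamma\ge0$. The lower bound holds as $\gamma\to\infty$ and is given by graphs embedded in orientable surfaces.
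\end{theorem}

Since $11/27>1/3$, Conjecture~\ref{conj} fails by a constant factor on every orientable surface of sufficiently large genus. The corresponding statement also fails for every larger number of colors.

\begin{theorem}\label{thm:more}
For every fixed $k\ge4$,
\[
 (1-o(1))\sqrt{\frac{6\gamma}{k^2-1}}\le d_k(\gamma)\le\sqrt{\frac{6\gamma}{k^2-k}}+12 .
\]
The upper bound holds for every $\gamma\ge0$. The lower bound holds as $\gamma\to\infty$ and is given by graphs embedded in orientable surfaces.
\end{theorem}

These theorems settle Conjecture~\ref{conj}, but they do not determine the leading constant of $d_k(\gamma)$.

For the upper bounds, we fill the color classes one at a time with vertices of large degree and finish with the partition argument of Lov\'asz~\cite{Lovasz}. Greedy removal of this kind also occurs in Pikhurko's work on size Ramsey numbers of stars~\cite{Pikhurko}, where the quantity to be bounded is the number of edges. On a surface the number of edges is unbounded, because vertices of small degree cost little or no genus. We therefore give each such vertex a weight that depends on how many of its neighbors are still uncolored and on which colors it already sees. Euler's formula then controls the total weight removed.

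For the lower bound in Theorem~\ref{thm:three}, we embed a complete graph and put a new vertex into each triangular face. This costs no genus, and every face whose corners have three different colors produces an extra monochromatic edge. We need an embedding in which every $3$-coloring has about as many such faces as a random choice of triples would give. We obtain it from the mixing theorem of Gowers~\cite{Gowers} for quasirandom groups.

Section~2 contains the facts about embeddings that we need, and Section~3 contains two lemmas on extending partial colorings. We prove the upper bounds in Section~4 and the lower bounds in Section~5.

\section{Embedding tools}

Parts (i) and (ii) of the first lemma are the usual consequences of Euler's formula~\cite{MT}. Part (iii) is a refinement that we need for three colors.

\begin{lemma}\label{lem:euler}
Let $G$ have $n$ vertices, $m$ edges and Euler genus at most $\gamma$.
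\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $m\le3(n+\gamma)$.
\item If $G$ is bipartite, then $m\le2(n+\gamma)$.
\item If $X$ is an independent set of vertices of degree $3$, each of which has two nonadjacent neighbors, then $m+|X|/2\le3(n+\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (iii). Euler genus is additive over components, and the inequality is trivial for components with at most two vertices. So assume that $G$ is connected and $n\ge3$. Take a cellular embedding of Euler genus at most $\gamma$, with $f$ faces. Every facial walk has length at least $3$.

For each $x\in X$, choose nonadjacent neighbors $u,w$ of $x$. Since $\deg x=3$, the edges $xu$ and $xw$ are consecutive around $x$. Mark the angle between them. Suppose that a facial walk contains $a\ge1$ marked angles. It is not a triangle, so its length is at least $4$. Its length is also at least $2a$, because $X$ is independent. As $\max\{4,2a\}\ge3+a/2$, summing over the faces gives $2m\ge3f+|X|/2$. The claim follows from $f\ge m-n+2-\gamma$.
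\end{proof}

\begin{definition}
A \emph{cyclic triple} $(x,y,z)$ consists of three distinct elements and is identified with $(y,z,x)$ and $(z,x,y)$. Its \emph{arcs} are $(x,y)$, $(y,z)$ and $(z,x)$. A \emph{packing} on a set $V$ is a family $\T$ of cyclic triples from $V$, no two of which share an arc. The \emph{link} of $x\in V$ is the digraph on $V\setminus\{x\}$ with an arc from $y$ to $z$ whenever $(x,y,z)\in\T$.
\end{definition}

In a link, all indegrees and outdegrees are at most one. Thus every link is a disjoint union of directed paths and directed cycles.

\begin{lemma}\label{lem:rotation}
Let $\T$ be a packing on $n\ge3$ points in which no link has a directed cycle. Then $K_n$ has an embedding in an orientable surface of Euler genus at most $\binom n2-|\T|$ in which the members of $\T$ bound distinct triangular faces.
\end{lemma}

\begin{proof}
The link of $x$ is a disjoint union of directed paths. Hence there is a cyclic permutation $\pi_x$ of $V\setminus\{x\}$ such that $\pi_x(z)=y$ whenever $(x,y,z)\in\T$. These permutations form a rotation system for $K_n$. In the corresponding orientable embedding, a facial walk that traverses $(z,x)$ continues with $(x,\pi_x(z))$. If $(x,y,z)\in\T$, then $\pi_x(z)=y$, $\pi_y(x)=z$ and $\pi_z(y)=x$, so this triple is a facial walk. There are therefore at least $|\T|$ faces, and the Euler genus is at most $2-n+\binom n2-|\T|$.
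\end{proof}

We also use the following two known facts.

\begin{lemma}\label{lem:known}
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(White~\cite{White}; Ringel and Youngs~\cite{RY})} The graph $K_{s,s,s}$ embeds in the orientable surface of Euler genus $(s-1)(s-2)$.
\item If $G$ embeds in an orientable surface, then any graph obtained by identifying two vertices of $G$ embeds in the surface with one more handle.
\end{enumerate}
\end{lemma}

\section{Extension lemmas}

Throughout Sections~3 and~4, fix integers $k\ge3$, $\gamma\ge0$ and $d\ge12$, and put $D=d+1$. Let $G$ be a graph of Euler genus at most $\gamma$ that is not $(k,d)$-colorable, while all its proper subgraphs are. Put
\[
 B=\{v:\deg v\ge D\},\qquad L=V(G)\setminus B,\qquad e=|E(G[B])|,\qquad g=|B|+\gamma .
\]
A vertex of $L$ has defect at most $d$ in every coloring. So only the defects in $B$ ever need to be checked.

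\begin{lemma}\label{lem:critical}
The set $L$ is independent, and $\deg x\ge k$ for every $x\in L$. Moreover,
\begin{align}
 e+\sum_{x\in L}(\deg x-3)&\le3g,\label{eq:E1}\\
 \sum_{x\in L}(\deg x-2)&\le2g,\label{eq:E2}\\
 g&\le\frac{\gamma D}{D-12}.\label{eq:g}
\end{align}
\end{lemma}

\begin{proof}
If $x,y\in L$ were adjacent, a $(k,d)$-coloring of $G-xy$ would also be a $(k,d)$-coloring of $G$. If $\deg x<k$, a $(k,d)$-coloring of $G-x$ would extend by giving $x$ a color that is missing from $N(x)$. This proves the first sentence.

It follows that $G$ has $|B|+|L|$ vertices and $e+\sum_{x\in L}\deg x$ edges. Lemma~\ref{lem:euler}(i) gives \eqref{eq:E1}. Lemma~\ref{lem:euler}(ii), applied to the edges between $B$ and $L$, gives \eqref{eq:E2}. Since $\deg x\le3(\deg x-2)$ for $x\in L$,
\[
 D|B|\le\sum_{v\in B}\deg v=2e+\sum_{x\in L}\deg x\le6g+6g .
\]
Thus $g\le12g/D+\gamma$, which is \eqref{eq:g}.
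\end{proof}

\begin{definition}\label{def:active}
Let $1\le i\le k-1$, and let $S_1,\dots,S_i$ be disjoint subsets of $B$, each of size at most $D$. Put $R=B\setminus(S_1\cup\dots\cup S_i)$. A vertex $x\in L$ is \emph{blocked} if it has a neighbor in each of $S_1,\dots,S_i$. It is \emph{active} if it is blocked and has at least $k-i$ neighbors in $R$. The \emph{active degree} of $v\in R$ is the number of its neighbors that lie in $R$ or are active.
\end{definition}

\begin{lemma}[cf.\ Lov\'asz~\cite{Lovasz}]\label{lem:active}
In the setting of Definition~\ref{def:active}, some vertex of $R$ has active degree at least $(k-i)D$.
\end{lemma}

\begin{proof}
Suppose not. We construct a $(k,d)$-coloring of $G$. Give color $j$ to $S_j$ for $1\le j\le i$. Give each unblocked vertex of $L$ a color $j\le i$ such that it has no neighbor in $S_j$. No other vertex will receive these colors, so every vertex of $S_j$ has defect at most $|S_j|-1\le d$.

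Let $A$ be the set of active vertices. Color $G[R\cup A]$ with the other $k-i$ colors so that the number of monochromatic edges is as small as possible. Recoloring one vertex cannot decrease this number. Hence each $v\in R$ shares its color with at most a $1/(k-i)$ fraction of its neighbors in $R\cup A$, that is, with fewer than $D$ of them.

Each remaining vertex is blocked but not active, so it has fewer than $k-i$ neighbors in $R$. Give it one of the last $k-i$ colors that none of these neighbors has. All vertices of $B$ now have defect at most $d$, a contradiction.
\end{proof}

For three colors, an active vertex with exactly two neighbors in $R$ can be counted with half weight. The reason is that we may choose which of those two neighbors shares its color.

\begin{definition}\label{def:weight}
Let $k=3$, let $S_1\subseteq B$ have size at most $D$, and put $R=B\setminus S_1$. Set $\omega(0)=\omega(1)=0$, $\omega(2)=\frac12$, and $\omega(j)=1$ for $j\ge3$. The \emph{weight} of $x\in L$ is $\omega(|N(x)\cap R|)$ if $x$ has a neighbor in $S_1$, and $0$ otherwise. For $v\in R$, let $W(v)$ be $|N(v)\cap R|$ plus the total weight of $N(v)\cap L$.
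\end{definition}

\begin{lemma}\label{lem:weighted}
In the setting of Definition~\ref{def:weight}, some $v\in R$ satisfies $W(v)\ge2D-1$.
\end{lemma}

\begin{proof}
Suppose not. Give color $1$ to $S_1$ and to every vertex of $L$ with no neighbor in $S_1$. No other vertex will receive color $1$, so the vertices of $S_1$ have defect at most $d$.

Let $A$ and $P$ be the sets of vertices of $L$ with weight $1$ and weight $\frac12$, respectively. Given a coloring of $R\cup A$ with colors $2$ and $3$, call $x\in P$ \emph{split} if its two neighbors in $R$ have different colors. Choose the coloring to minimize
\[
 \#\{\text{monochromatic edges of }G[R\cup A]\}+\tfrac12\,\#\{\text{split vertices}\}.
\]
For $v\in R$, let $a(v)$ be the number of these monochromatic edges at $v$, and let $b(v)$ be the number of split neighbors of $v$. Changing the color of $v$ reverses the status of every edge of $G[R\cup A]$ at $v$ and of every neighbor of $v$ in $P$. Minimality therefore gives
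\[
 a(v)+\tfrac12b(v)\le\tfrac12W(v).
\]

Form a multigraph on $R$ with one edge for each split vertex, joining its two neighbors in $R$. The degree of $v$ in this multigraph is $b(v)$. Every multigraph has an orientation in which indegree and outdegree differ by at most one at each vertex. Take such an orientation, and give each split vertex the color of the head of its edge. This color differs from the color of the tail. Every vertex that is still uncolored sees at most one of the colors $2,3$ on its neighbors, and we give it one that it does not see.

The defect of $v\in R$ is now at most
\[
 a(v)+\ceil{\frac{b(v)}2}\le\frac{W(v)+1}2<D .
\]
We have obtained a $(3,d)$-coloring of $G$, a contradiction.
\end{proof}

\section{The upper bounds}

Both upper bounds are trivial if $d_k(\gamma)\le12$. Otherwise put $D=d_k(\gamma)$ and $d=D-1$. Some graph of Euler genus at most $\gamma$ is not $(k,d)$-colorable. We take a minimal such graph $G$ and use the notation of Section~3.

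\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:more}]
We construct $S_1,\dots,S_{k-1}$ in turn. In stage $i$, start with $S_i=\varnothing$ and repeat the following step $D$ times. By Lemma~\ref{lem:active}, choose $v\in R$ whose current active degree is at least $(k-i)D$. \emph{Count} the edges from $v$ to $R$ and to the active vertices, and then move $v$ from $R$ to $S_i$. No edge is counted twice, and the number of counted edges is at least
\[
 \sum_{i=1}^{k-1}(k-i)D^2=\binom k2D^2 .
\]

We claim that at most $\deg x-(k-1)$ edges at a vertex $x\in L$ are counted. This is clear if none is counted. Otherwise, suppose that the last counted edge at $x$ is $xv$, and that it is counted in stage $i$. At that moment $x$ is active. So it has a neighbor in each of $S_1,\dots,S_i$, and it has at least $k-i-1$ neighbors in $R\setminus\{v\}$. The edges to the latter neighbors are never counted. For each $j\le i$, the edge from $x$ to the first of its neighbors to enter $S_j$ is not counted either, because $x$ was not blocked when that neighbor was chosen. This gives $k-1$ uncounted edges and proves the claim.

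Since $k\ge4$, it follows from \eqref{eq:E1} and \eqref{eq:g} that
\[
 \binom k2D^2\le e+\sum_{x\in L}(\deg x-3)\le\frac{3\gamma D}{D-12}.
\]
Hence $(D-12)^2\le D(D-12)\le6\gamma/(k^2-k)$, as required.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:three}]
Now $k=3$. In the first stage, start with $S_1=\varnothing$ and move $D$ vertices into $S_1$, one at a time. By Lemma~\ref{lem:weighted}, we can choose each of them so that its current value of $W$ is at least $2D-1$. In the second stage, start with $S_2=\varnothing$ and move $D$ further vertices into $S_2$. By Lemma~\ref{lem:active}, we can choose each of them with current active degree at least $D$.

Let $e_1$ be the number of edges of $G[B]$ with an end in $S_1$, and let $e_2$ be the number of edges of $G[B\setminus S_1]$ with an end in $S_2$. For $x\in L$, let $c_1(x)$ be its total contribution to the values of $W$ at the vertices chosen in the first stage. Let $c_2(x)$ be its total contribution to the active degrees of the vertices chosen in the second stage. Then $e_1+e_2\le e$ and
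\begin{equation}\label{eq:stages}
 e_1+\sum_{x\in L}c_1(x)\ge D(2D-1),\qquad e_2+\sum_{x\in L}c_2(x)\ge D^2 .
\end{equation}

Let $X$ be the set of vertices of $L$ that have degree $3$ and exactly one neighbor in $S_1$. We claim that every $x\in L$ satisfies
\begin{equation}\label{eq:local}
 3c_1(x)+2c_2(x)\le2(\deg x-3)+\tfrac32(\deg x-2)+\tfrac12\mathbf 1_X(x).
\end{equation}
Put $\delta=\deg x\ge3$ and $s=|N(x)\cap S_1|$. The right side of \eqref{eq:local} equals $\frac72(\delta-3)+\frac32+\frac12\mathbf 1_X(x)$. When the $t$th neighbor of $x$ is chosen for $S_1$, the vertex $x$ has $\delta-t+1$ neighbors in $R$, and it has weight $0$ if $t=1$. Thus
\[
 c_1(x)=\sum_{t=2}^{s}\omega(\delta-t+1).
\]
Similarly, $x$ contributes nothing to the first of its neighbors to enter $S_2$. Hence $c_2(x)\le\max\{0,\delta-s-1\}$. There are three cases.
\begin{itemize}
\item If $s=0$, then $x$ is never blocked, and $c_1(x)=c_2(x)=0$.
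\item If $s\ge\delta-1$, then $c_1(x)=\delta-3+\frac12$ and $c_2(x)=0$. The left side of \eqref{eq:local} is $3(\delta-3)+\frac32$.
\item If $1\le s\le\delta-2$, then $c_1(x)=s-1$, and the left side is at most
\[
 3(s-1)+2(\delta-s-1)=2\delta+s-5\le3(\delta-3)+2 .
\]
This suffices for $\delta\ge4$. For $\delta=3$ we have $s=1$, so $x\in X$ and the right side is $2$.
\end{itemize}
This proves \eqref{eq:local}.

Next consider the graph on $B\cup X$ formed by the $e_1$ edges above and the $3|X|$ edges at $X$. Each $x\in X$ has two neighbors in $B\setminus S_1$, and they are nonadjacent in this graph. Lemma~\ref{lem:euler}(iii) gives $e_1+3|X|+|X|/2\le3(|B|+|X|+\gamma)$, that is,
\begin{equation}\label{eq:E3}
 e_1+\tfrac12|X|\le3g .
\end{equation}

Add three times the first inequality of \eqref{eq:stages} to twice the second. Using \eqref{eq:local}, and then \eqref{eq:E1}, \eqref{eq:E2} and \eqref{eq:E3}, we obtain
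\begin{align*}
 8D^2-3D
 &\le2\Bigl(e_1+e_2+\sum_{x\in L}(\deg x-3)\Bigr)+\frac32\sum_{x\in L}(\deg x-2)+\Bigl(e_1+\frac12|X|\Bigr)\\
 &\le6g+3g+3g=12g .
\end{align*}
By \eqref{eq:g}, $(8D-3)(D-12)\le12\gamma$. Therefore $(D-12)^2\le3\gamma/2$, and so $D\le\frac12\sqrt{6\gamma}+12$.
\end{proof}

\section{Lower bounds}

\subsection{Three colors}

We use the following mixing inequality.

\begin{theorem}[Gowers~\cite{Gowers}; see also Babai, Nikolov and Pyber~\cite{BNP}]\label{thm:gowers}
Let $\Gamma$ be a group of order $n$ whose nontrivial irreducible complex representations all have dimension at least $m$. For all $X,Y,Z\subseteq\Gamma$, the number of $(x,y,z)\in X\times Y\times Z$ with $xyz=1$ differs from $|X||Y||Z|/n$ by at most $n^2/\sqrt m$.
\end{theorem}

In this subsection, $p$ is a large prime, $\Gamma=\SL_2(p)$ and $n=|\Gamma|=p(p^2-1)$. Asymptotic notation refers to $p\to\infty$. By a classical theorem of Frobenius, Theorem~\ref{thm:gowers} applies with $m=(p-1)/2$. Its error term is then $o(n^2)$, uniformly in $X,Y,Z$.

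The equation $xyz=1$ is invariant under cyclic shifts. Let $\T_0$ be the family of cyclic triples $(x,y,z)$ of distinct elements of $\Gamma$ that satisfy it. Since $x$ and $y$ determine $z$, the family $\T_0$ is a packing. Of the $n^2$ ordered solutions, at most $3n$ have two equal entries. Hence $|\T_0|=n^2/3-O(n)$.

\begin{lemma}\label{lem:cycles}
The links of $\T_0$ contain $o(n^2)$ directed cycles in total.
\end{lemma}

\begin{proof}
Put $M=\floor{p^{1/4}}$. The cycles in one link are disjoint, so at most $n^2/M=o(n^2)$ cycles in total have length greater than $M$.

Every arc in the link of $x$ goes from some $y$ to $\rho_x(y)=(xy)^{-1}$. We have
\[
 \rho_x^2(y)=(xy^{-1}x^{-1})^{-1}=xyx^{-1}.
\]
If $y$ lies on a cycle of length $\ell$ in this link, then $y=\rho_x^{2\ell}(y)=x^\ell yx^{-\ell}$. So it suffices to count the pairs $(x,y)$ such that $y$ commutes with $x^\ell$ for some $1\le\ell\le M$.

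Call $x$ \emph{short} if $x^\ell=\pm I$ for some $1\le\ell\le M$. The eigenvalues of such a matrix are $\lambda$ and $\lambda^{-1}$, where $\lambda^{2\ell}=1$. Thus the traces of the short elements take at most $\sum_{\ell\le M}2\ell\le2M^2$ values. At most $2p^2$ elements of $\Gamma$ have a given trace: there are $p$ choices for the diagonal, and the determinant then prescribes the product of the other two entries. Hence there are at most $4M^2p^2$ short elements, and they account for at most $4M^2p^2n$ pairs.

If $x$ is not short, then none of $x,x^2,\dots,x^M$ is scalar. A nonscalar $2\times2$ matrix commutes only with linear combinations of itself and $I$, and there are $p^2$ of these. So the elements that are not short account for at most $Mp^2n$ pairs. The total is at most $5M^2p^2n=O(p^{5/2}n)=o(n^2)$.
\end{proof}

\begin{construction}\label{con:three}
For each directed cycle in a link of $\T_0$, delete one triple that supplies an arc of that cycle. Let $\T$ be the remaining packing. By Lemma~\ref{lem:cycles}, $|\T_0\setminus\T|=o(n^2)$. By Lemma~\ref{lem:rotation}, the complete graph on $\Gamma$ embeds in an orientable surface of Euler genus at most
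\[
 \binom n2-|\T|=\Bigl(\frac16+o(1)\Bigr)n^2,
\]
with every member of $\T$ bounding a face. Into each of these faces, insert a new vertex adjacent to its three corners. Call the resulting graph $G_p$. It is embedded in the same surface.
\end{construction}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:three}]
Consider a $(3,d)$-coloring of $G_p$. Let $V_i$ be the set of vertices of $\Gamma$ with color $i$, and write $|V_i|=a_in$. Call a triple \emph{rainbow} if its entries have three different colors.

A rainbow cyclic triple can be written in exactly one way with its first entry in $V_1$. It then belongs to $V_1\times V_2\times V_3$ or to $V_1\times V_3\times V_2$. By Theorem~\ref{thm:gowers}, the family $\T_0$ has $2a_1a_2a_3n^2+o(n^2)$ rainbow members. The same estimate holds for $\T$.

Sum the defects of the vertices of $\Gamma$. The complete graph contributes $\sum_i|V_i|(|V_i|-1)$. The vertex inserted into a rainbow face has the color of one of the corners, so it contributes one more. Therefore
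\begin{equation}\label{eq:load}
 dn\ge\bigl(a_1^2+a_2^2+a_3^2+2a_1a_2a_3-o(1)\bigr)n^2 .
\end{equation}
Put $q=a_1a_2+a_2a_3+a_3a_1$. Since $a_1+a_2+a_3=1$, we have $q\le1/3$, and Schur's inequality gives $9a_1a_2a_3\ge4q-1$. Hence
\[
 a_1^2+a_2^2+a_3^2+2a_1a_2a_3\ge1-2q+\frac{2(4q-1)}9=\frac{7-10q}9\ge\frac{11}{27}.
\]
By \eqref{eq:load}, $d\ge(11/27-o(1))n$.

Finally, fix a small $\varepsilon>0$. By the prime number theorem, for every sufficiently large $\gamma$ there is a prime $p$ with $(1-2\varepsilon)\sqrt{6\gamma}\le n\le(1-\varepsilon)\sqrt{6\gamma}$. For large $\gamma$, the graph $G_p$ embeds in an orientable surface of Euler genus at most $\gamma$. Thus $d_3(\gamma)\ge(11/27-o(1))(1-2\varepsilon)\sqrt{6\gamma}$. Since $\varepsilon$ is arbitrary, the bound follows.
\end{proof}

\subsection{Four or more colors}

Here we use the join of a clique and an independent set. The same type of graph gives Pikhurko's upper bound for size Ramsey numbers of stars~\cite{Pikhurko}. What we need in addition is an efficient embedding.

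\begin{construction}\label{con:more}
Let $J(k,D)$ consist of a clique of order $(k-1)D+1$ and an independent set of order $D$, with all edges between them.
\end{construction}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:more}]
Suppose that $J(k,D)$ has a $(k,D-1)$-coloring. Each color appears at most $D$ times on the clique, so all $k$ colors appear there. A vertex of the clique is adjacent to every other vertex. Hence each color class has at most $D$ vertices. This is impossible, since $J(k,D)$ has $kD+1$ vertices.

To embed $J(k,D)$, fix a large integer $w\equiv1\pmod6$. Let $v$ be the least integer with $v\ge kw$ and $v\equiv1\pmod6$. The Doyen--Wilson theorem~\cite{DW} states that if $v,w\equiv1$ or $3\pmod6$ and $v\ge2w+1$, then some Steiner triple system of order $v$ has a subsystem of order $w$. Thus the graph obtained from $K_v$ by deleting the edges inside a $w$-set $U$ decomposes into
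\[
 t=\frac13\left(\binom v2-\binom w2\right)=\frac{k^2-1}6w^2+O_k(w)
\]
triangles.

Put $s=\ceil{(D+1)/w}$. Replace each vertex of $U$ by an independent set of order $s$, each other vertex by a clique of order $s$, and each edge by a complete bipartite graph. The resulting graph contains $J(k,D)$, because $ws\ge D$ and $(v-w)s\ge(k-1)(D+1)$. It arises from disjoint copies of $t$ graphs $K_{s,s,s}$ and $v-w$ graphs $K_s$ by at most $3ts+vs$ identifications of pairs of vertices. Each of these pieces embeds in an orientable surface of Euler genus at most $s^2$. For $K_{s,s,s}$ this is Lemma~\ref{lem:known}(i), and for $K_s$ any rotation system will do. By Lemma~\ref{lem:known}(ii), $J(k,D)$ embeds in an orientable surface of Euler genus at most
\[
 (t+v)s^2+2(3t+v)s=\Bigl(\frac{k^2-1}6+O_k(1/w)\Bigr)D^2+O_{k,w}(D).
\]

Given a small $\varepsilon>0$, choose $w$ sufficiently large and put $D=\floor{(1-\varepsilon)\sqrt{6\gamma/(k^2-1)}}$. For large $\gamma$, the displayed quantity is at most $\gamma$. Hence $d_k(\gamma)\ge D$, and the bound follows.
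\end{proof}

\subsection{Final remarks}

In terms of the Heawood number, Theorem~\ref{thm:three} says that
\[
 \frac{11}{27}\le\liminf_{\gamma\to\infty}\frac{d_3(\gamma)}{H(\gamma)}\le\limsup_{\gamma\to\infty}\frac{d_3(\gamma)}{H(\gamma)}\le\frac12 .
\]
The bounds \eqref{eq:clique} and \eqref{eq:woodall} give $1/3$ and $\sqrt{2/3}\approx0.816$. We do not know whether $11/27$ is the true value. For $k\ge4$, the leading constants in Theorem~\ref{thm:more} differ by a factor of $\sqrt{1+1/k}$, and we leave open whether the lower bound is asymptotically sharp.

\end{document}
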